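\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
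\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp well-posedness of the quadratic derivative NLS]
{Sharp well-posedness and blowup threshold for the quadratic derivative nonlinear Schr\"odinger equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{quadratic derivative nonlinear Schr\"odinger equation; Cole-Hopf transformation; critical regularity; minimal blowup solution; unconditional uniqueness; norm inflation}
\subjclass[2020]{35Q55}

\begin{abstract}
We study the equation $\dt u=i\dx^2u+u\dx u$ on the circle with mean-zero data. Chung, Guo, Kwon, and Oh proved unconditional global well-posedness for sufficiently small data in $L^2$. We determine the full range of Fourier-Lebesgue spaces for each part of their theorem. Well-posedness in $\FL^{s,p}$, $1\le p<\infty$, holds if and only if $s>-\frac1p$ or $(s,p)=(-1,1)$, and unconditional uniqueness holds if and only if $\FL^{s,p}\subset L^2$. For data of any size, the solution either is periodic in time or blows up in both time directions. We also obtain a sharp smallness condition: solutions for which a conserved weighted mass is at most $1$ are global, with one exception up to translations, the solution starting from a square wave. In particular, $1$ is the optimal radius in $L^2$ for real-valued data and in $L^\infty$ for complex-valued data.
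\end{abstract}

\maketitle

\section{Introduction}

We study the quadratic derivative nonlinear Schr\"odinger equation (dNLS)
\begin{equation}\label{dNLS}
\begin{cases}
\dt u=i\dx^2u+u\dx u,\\
u|_{t=0}=\phi,
\end{cases}
\qquad (t,x)\in\R\times\T,
\end{equation}
for a complex-valued unknown $u$, where $\T=\R/2\pi\Z$. The flow preserves the spatial mean. A real mean $\mu$ is removed by passing to $u(t,x-\mu t)-\mu$, and non-real means are treated in Appendix \ref{SEC:mean}. Until then, all data have mean zero.

We write $f_k=\frac1{2\pi}\int_\T fe^{-ikx}dx$ and take $L^q$-norms with respect to $dx/2\pi$. For $s\in\R$ and $1\le p<\infty$, the Fourier-Lebesgue norm is
\[
\|f\|_{\FL^{s,p}}=\|\langle k\rangle^sf_k\|_{\ell^p(\Z)},\qquad \langle k\rangle=\max(1,|k|).
\]
A subscript $0$ on a space indicates its mean-zero subspace, and $A=\FL^{0,1}$ is the Wiener algebra. The regularity $s=-\frac1p$ is critical for the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$.

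Let us review what is known. With no condition on the mean, \eqref{dNLS} is ill-posed in Sobolev spaces. Chihara \cite{Chihara} and Christ \cite{Christ1} showed that the solution map is discontinuous. Kondo and Okamoto \cite{KO1} proved non-existence in $H^s$, $s>\frac52$; see also \cite{KO2}. For mean-zero data, Chung, Guo, Kwon, and Oh \cite{CGKO} combined infinitely many normal form reductions with a Cole-Hopf transformation. They proved global well-posedness and unconditional uniqueness for sufficiently small data in $\FL_0^{s,p}$, when $p=2$ and $s\ge0$, or $p>2$ and $s>\frac12-\frac1p$. They also found a large solution that blows up. All these spaces lie in $L^2$, half a derivative above the critical regularity. Nakanishi and Wang \cite{NW} later developed a global theory for distributions with one-sided spectrum. For general mean-zero data, the result of \cite{CGKO} is, to our knowledge, still the best available; see the recent account in \cite{KO2}. On the line, local well-posedness is known in $L^2$ for data with bounded primitive \cite{Akase}.

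To work below $L^2$, we must specify the meaning of the nonlinearity.

\begin{definition}\label{DEF:sol}
Let $I$ be an interval with non-empty interior $I^\circ$. We call $u\in C(I;\mathcal D'(\T))$ a \emph{solution} if, for all $k\in\Z$ and $\chi\in C_c^\infty(I^\circ)$,
\begin{equation}\label{weak}
\int(-\chi'+ik^2\chi)u_k\,dt=\frac{ik}2\sum_{k_1+k_2=k}\int\chi u_{k_1}u_{k_2}\,dt,
\end{equation}
where the series converges absolutely.
\end{definition}

For $u\in L^2_{\rm loc}(I\times\T)$, this is the usual notion of distributional solution.

Let $S(t)=e^{it\dx^2}$, and let $\J\phi$ be the mean-zero primitive of $\phi$. For $\phi\in\FL_0^{-1,1}$, the function
\[
W^\phi(t)=S(t)e^{-\frac i2\J\phi}
\]
is continuous on $\R\times\T$. Let $I(\phi)$ be the largest open interval containing $0$ such that $W^\phi$ has no zero in $I(\phi)\times\T$. Our main result is as follows. The uniqueness class $Y(I)\subset C(I;\FL_0^{-1,1})$ is given in Definition \ref{DEF:Y}.

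\begin{theorem}[well-posedness]\label{THM:WP}
Let $1\le p<\infty$, and assume that
\begin{equation}\label{W}
s>-\tfrac1p\qquad\text{or}\qquad(s,p)=(-1,1).
\end{equation}
Let $\phi\in\FL_0^{s,p}$ be of any size.
\begin{enumerate}
\item[(i)] The function $u=2i\dx\log W^\phi$ is a solution to \eqref{dNLS} in $C(I(\phi);\FL_0^{s,p})\cap Y(I(\phi))$. Every solution in $Y(I)$, $0\in I$, with data $\phi$ is a restriction of $u$. For each compact interval $J\subset I(\phi)$ containing $0$, the solution map is holomorphic from a neighborhood of $\phi$ into $C(J;\FL_0^{s,p})$.
\item[(ii)] Either $I(\phi)=\R$ and $u(t+\pi,x)=u(t,x+\pi)$, or $I(\phi)$ has length at most $\pi$ and $\|u(t)\|_{\FL^{-1,1}}\to\infty$ at both endpoints.
\item[(iii)] If $\|\phi\|_{\FL^{-1,1}}<2\log2$, then $I(\phi)=\R$.
\item[(iv)] With $V=e^{-\frac i2\J u(t)}$, the quantities $|V_k|^2/\|V\|_{L^2}^2$, $k\in\Z$, are conserved.
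\end{enumerate}
\end{theorem}

Condition \eqref{W} says exactly that $\FL^{s,p}\subset\FL^{-1,1}$. Thus (iii) gives small data global well-posedness in the whole range \eqref{W}, and only the critical norm has to be small. The invariants in \cite{CGKO} depend on the history of the solution. The normalization in (iv) removes this dependence and yields conservation laws in the usual sense.

At the level of $L^2$, we can find the exact threshold for global existence in terms of the weighted mass
\[
\M(\phi)=\frac{\int_\T|\phi|^2e^{\Im\J\phi}\,dx}{\int_\T e^{\Im\J\phi}\,dx}.
\]
Note that $\M(\phi)\le\|\phi\|_{L^\infty}^2$, and that $\M(\phi)=\|\phi\|_{L^2}^2$ if $\phi$ is real-valued.

\begin{theorem}[sharp threshold]\label{THM:mass}
The quantity $\M$ is conserved for data in $L_0^2$. The solution $u_*$ with data $\sgn(\sin x)$ has $\M=1$ and lifespan $(-\frac\pi2,\frac\pi2)$. If $\phi\in L_0^2$ and $\M(\phi)\le1$, then the solution is global, unless it is a space-time translate of $u_*$.

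In particular, the solution is global if $\|\phi\|_{L^\infty}<1$, or if $\phi$ is real-valued and $\|\phi\|_{L^2}<1$. In both cases, the constant $1$ is optimal.
\end{theorem}

This is an analogue of the theorems of Weinstein \cite{Weinstein} and Merle \cite{Merle} for the mass-critical NLS, although the proof here is elementary. The next two theorems identify the exact ranges for unconditional uniqueness and for well-posedness.

\begin{theorem}[unconditional uniqueness]\label{THM:UU}
\textup{(i)} Let $v\in C(I;\FL_0^{-1,1})\cap L^2_{\rm loc}(I\times\T)$ be a solution with $v(0)=\phi$. Then $\phi\in L^2$, and $v$ is a restriction of the solution in Theorem \ref{THM:WP}. Hence uniqueness holds in $C(I;\FL_0^{s,p})$, for data of any size, whenever $\FL^{s,p}\subset L^2$, that is, whenever
\begin{equation}\label{U}
p\le2\ \text{ and }\ s\ge0,\qquad\text{or}\qquad p>2\ \text{ and }\ s>\tfrac12-\tfrac1p.
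\end{equation}
\textup{(ii)} If $1\le p<\infty$ and \eqref{U} fails, then there are non-zero solutions in $C(\R;\FL_0^{s,p})$, of arbitrarily small norm, that vanish for $t\notin(0,1)$.
\end{theorem}

Part (i) also shows that an extension of the product, such as the one in Definition \ref{DEF:sol}, cannot be avoided for data outside $L^2$.

\begin{theorem}[ill-posedness]\label{THM:ill}
Let $1\le p<\infty$, and suppose that \eqref{W} fails. Let $\phi^0\in\FL_0^{s,p}$ and $\eps>0$. Then the ball $\|\phi-\phi^0\|_{\FL^{s,p}}<\eps$ contains
\begin{enumerate}
\item[(i)] a smooth mean-zero function whose solution blows up at a time in $(0,\eps)$;
\item[(ii)] a smooth mean-zero function whose solution is smooth on $[0,t_\eps]$ and satisfies $\|u(t_\eps)\|_{\FL^{s,p}}>\eps^{-1}$, for some $t_\eps\in(0,\eps)$.
\end{enumerate}
If $s\le-1$, then in \textup{(ii)} we can even have $|u_1(t_\eps)|>\eps^{-1}$.
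\end{theorem}

For example, \eqref{dNLS} is well-posed in $H_0^s$ if and only if $s>-\frac12$, and unconditionally so if and only if $s\ge0$. We do not determine the best radius for complex-valued data in the unweighted $L^2$-norm or in the $\FL^{-1,1}$-norm. Remark \ref{REM:const} gives upper and lower bounds for both.

\smallskip

Our starting point is the Cole-Hopf transformation \cite{Cole,Hopf} in the periodic form of \cite{CGKO}. The link between singularities and zeros of the transformed function appears there, and earlier in \cite{PS} for the complex Burgers equation. We add two ingredients.

\smallskip
\noindent{\bf (i) A weighted Wiener algebra.}
All temporal frequencies of a free wave have the same sign. Two waves with large spatial frequencies therefore produce a fast oscillation in time. We encode this fact in an algebra that is stable under logarithms and on which $(\dx G)^2$ makes sense, although its elements need not have any positive regularity. Weights penalizing the wrong sign of the temporal frequency were used by Bejenaru and Tao \cite{BT} for the nonlinearity $u^2$.

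\smallskip
\noindent{\bf (ii) Explicit constructions.}
Non-uniqueness is proved by cancelling errors with interactions of much higher frequencies. This idea is due to Christ \cite{Christ2}; see \cite{GMPR} for a recent result on the generalized KdV equation. Theorem \ref{THM:ill} uses the Talbot effect \cite{BK}, the amplification mechanism behind Mizohata's condition \cite{Mizohata}, and Jacobi's triple product. Norm inflation at general data was studied in \cite{Oh} for the cubic NLS.

\smallskip

Section \ref{SEC:alg} introduces the algebra. Theorems \ref{THM:WP}--\ref{THM:ill} are proved, in this order, in Sections \ref{SEC:WP}--\ref{SEC:ill}. Appendix \ref{SEC:mean} characterizes the $L^2$ data with non-real mean for which a solution exists. Throughout, we set $\s=s+1$, and $\mathbf P_0$ denotes the spatial mean.

\section{A weighted Wiener algebra}\label{SEC:alg}

\subsection{Logarithms}
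We use the following standard consequence of Gelfand theory.

\begin{lemma}\label{LEM:log}
Let $X$ be a Banach algebra of functions, continuously embedded in $C(\T^d)$. Suppose that trigonometric polynomials are dense in $X$ and that $\|e^{ik\cdot x}\|_X$ grows at most polynomially in $k$. If $h\in X$ and $\|h\|_{L^\infty}<1$, then the power series of $\log(1+h)$ converges in $X$. If $G\in C(\T^d)$ and $e^G\in X$, then $G\in X$.
\end{lemma}

\begin{proof}
By the growth condition, every character of $X$ maps each $e^{ix_j}$ to the unit circle. By density, it is a point evaluation. Hence the spectral radius of $h$ is $\|h\|_{L^\infty}$, which gives the first claim. For the second, take a trigonometric polynomial $P$ with $|G-P|<\frac12$, and write $G=P+\log(1+h)$ with $h=e^Ge^{-P}-1$.
\end{proof}

For $\s\ge0$, Young's inequality gives
\begin{equation}\label{prod}
\begin{split}
\|fg\|_{\FL^{\s,p}}&\les\|f\|_A\|g\|_{\FL^{\s,p}}+\|f\|_{\FL^{\s,p}}\|g\|_A,\\
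\|f^n\|_{\FL^{\s,p}}&\le n^{\s+1}\|f\|_A^{n-1}\|f\|_{\FL^{\s,p}}.
\end{split}
\end{equation}
Under \eqref{W}, we have $\s\ge0$ and $\FL^{\s,p}\subset A$. Thus Lemma \ref{LEM:log} applies to $\FL^{\s,p}$, with an equivalent norm.

\subsection{Bilinear estimates and the chain rule}
We expand a distribution on $\T^2$ as $F(t,x)=\sum_{n,k}\wt F(n,k)e^{-int+ikx}$, and regard it as $2\pi$-periodic in $t\in\R$. Set
\[
m(n,k)=\tfrac12\big(\sqrt{n^2+4k^2}-n\big),\qquad\omega=1+m.
\]
The function $m$ is subadditive, being a norm minus a linear form. So $\omega$ is submultiplicative, and it has polynomial growth. Moreover,
\begin{equation}\label{m}
m\ge\max(-n,0),\qquad k^2=m(m+n)\le\omega^2(1+|n|),\qquad m(k^2,k)\le1.
\end{equation}
For integers $j\ge0$, define
\[
\|F\|_{\A^j}=\sum_{n,k}\omega^j|\wt F(n,k)|,\qquad
\|F\|_{\B^j}=\sum_{n,k}\frac{\omega^j}{1+|n|}|\wt F(n,k)|.
\]
Let $\A=\bigcap_j\A^j$ and $\B=\bigcap_j\B^j$ be the corresponding Fr\'echet spaces. Trigonometric polynomials are dense in both. Each $\A^j$ satisfies the hypotheses of Lemma \ref{LEM:log} and contains $C^\infty(\T^2)$. By the last bound in \eqref{m},
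\begin{equation}\label{free}
S(t)f\in\A\qquad\text{for every }f\in A.
\end{equation}

\begin{lemma}\label{LEM:bil}
The maps
\begin{gather*}
\dt,\ \dx^2:\A\to\B,\qquad (F,E)\mapsto FE:\A\times\B\to\B,\\
(F,G)\mapsto\dx F\,\dx G:\A\times\A\to\B
\end{gather*}
are continuous, where products are defined by convolution of Fourier coefficients. For $G\in\A$ and $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{square}
\big\langle\big((\dx G)^2\big)_k,\chi\big\rangle=-\sum_{k_1+k_2=k}k_1k_2\int\chi G_{k_1}G_{k_2}\,dt,
\end{equation}
and the series converges absolutely. If $E\in\B$ vanishes on $J\times\T$ for an open interval $J$, then so does $FE$ for every $F\in\A$.
\end{lemma}

\begin{proof}
The linear bounds follow from \eqref{m}. Let $(n,k)=(n_1,k_1)+(n_2,k_2)$, and let $m_l,\omega_l$ be the weights at $(n_l,k_l)$. By the first bound in \eqref{m}, we have $|n_1|+|n_2|\le n+2m_1+2m_2$. Hence
\begin{equation}\label{key1}
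1+|n_l|\le2\omega_1\omega_2(1+|n|),\qquad l=1,2.
\end{equation}
The second bound in \eqref{m} then gives
\begin{equation}\label{key2}
|k_1k_2|\le2\omega_1^2\omega_2^2(1+|n|).
\end{equation}
Since $\omega(n,k)\le\omega_1\omega_2$, we obtain
\[
\|FE\|_{\B^j}\le2\|F\|_{\A^{j+1}}\|E\|_{\B^{j+1}},\qquad
\|\dx F\,\dx G\|_{\B^j}\le2\|F\|_{\A^{j+2}}\|G\|_{\A^{j+2}}.
\]
As $|\int\chi e^{-int}dt|\les(1+|n|)^{-1}$, \eqref{key2} and Fubini's theorem give \eqref{square} with absolute convergence. The last claim is clear when $F$ is a trigonometric polynomial, and follows in general by density.
\end{proof}

Let $\LL=\dt-i\dx^2$ and $\N(G)=\LL G-i(\dx G)^2$. The identities
\begin{equation}\label{chain}
\LL e^G=e^G\N(G),\qquad\N(G)=e^{-G}\LL e^G
\end{equation}
hold for smooth $G$. By Lemma \ref{LEM:bil}, each side is a continuous map from $\A$ to $\B$. Therefore \eqref{chain} holds for all $G\in\A$. By \eqref{square}, for $G\in\A$ and an open interval $J$,
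\begin{equation}\label{equiv}
2i\dx G\text{ is a solution on }J\quad\Longleftrightarrow\quad\dx\N(G)=0\text{ on }J\times\T.
\end{equation}

\begin{definition}\label{DEF:Y}
The class $Y(I)$ consists of those $u\in C(I;\FL_0^{-1,1})$ such that every point of $I^\circ$ has a neighborhood in time on which $\J u$ coincides with an element of $\A$.
\end{definition}

\section{Proof of Theorem \ref{THM:WP}}\label{SEC:WP}

Let $X=\FL^{\s,p}$ and $W=W^\phi$. Since $X$ is an algebra and $p<\infty$, we have $W\in C(\R;X)$.

\smallskip
\noindent{\bf Part 1: regularity and dependence on the data.}
By homotopy lifting, there is a unique $G=G^\phi\in C(I(\phi)\times\T)$ with $e^G=W$ and $G(0)=-\frac i2\J\phi$. This is the meaning of $\log W^\phi$. Lemma \ref{LEM:log} gives $G(t)\in X$. For $t$ near $t_0\in I(\phi)$,
\[
G(t)=G(t_0)+\log\big(1+e^{-G(t_0)}(W(t)-W(t_0))\big).
\]
Hence $G\in C(I(\phi);X)$, and $u=2i\dx G\in C(I(\phi);\FL_0^{s,p})$.

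The map $\psi\mapsto W^\psi$ is entire from $\FL_0^{s,p}$ into the Banach algebra $C(J;X)$. For $\psi$ near $\phi$, we therefore have $J\subset I(\psi)$ and
\[
G^\psi=G^\phi+\log\big(1+e^{-G^\phi}(W^\psi-W^\phi)\big)
\]
in $C(J;X)$. The right-hand side is holomorphic in $\psi$.

\smallskip
\noindent{\bf Part 2: the equation.}
Fix $t_0\in I(\phi)$ and a short compact interval $K\subset I(\phi)$ centered at $t_0$. Choose $P\in C^\infty(\T^2)$ with $|G-P|<\frac12$ on $K\times\T$. Let $0\le\eta(t)\le1$ be smooth, $2\pi$-periodic, supported in $K+2\pi\Z$, and equal to $1$ near $t_0$. By \eqref{free}, $h=\eta(We^{-P}-1)$ belongs to $\A$, and $\|h\|_{L^\infty}<1$. Applying Lemma \ref{LEM:log} in each $\A^j$, we get
\[
F=P+\log(1+h)\in\A.
\]
Near $t_0$, we have $F=G$ and $\LL e^F=0$. Thus $\N(F)=0$ near $t_0$, by \eqref{chain} and the last claim of Lemma \ref{LEM:bil}. By \eqref{equiv} and a partition of unity, $u$ is a solution on $I(\phi)$. Since $\J u=2i(F-\mathbf P_0F)$ near $t_0$, it lies in $Y(I(\phi))$.

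\smallskip
\noindent{\bf Part 3: uniqueness.}
Let $v\in Y(I)$ be a solution with data $\phi$, and put $g=-\frac i2\J v$. Each point of $I^\circ$ lies in a short open interval $J$ on which $g$ agrees with some $F\in\A$. By \eqref{equiv}, $\N(F)=c$ on $J\times\T$, where $c=\mathbf P_0\N(F)\in\B$. Take a smooth periodic function $\vartheta$ with $\vartheta(t)=t$ on $J$, and set
\[
\Gamma(t)=\wt c(0,0)\vartheta(t)+\sum_{n\ne0}\frac in\wt c(n,0)e^{-int}.
\]
Then $\Gamma\in\A$, and $\N(F-\Gamma)=0$ on $J\times\T$. By \eqref{chain}, $e^{g-\Gamma}$ solves the free Schr\"odinger equation on $J$.

It follows that the complex line spanned by $S(-t)e^{g(t)}$ is locally constant on $I^\circ$. Since $t\mapsto S(-t)e^{g(t)}$ is continuous from $I$ into $A\setminus\{0\}$, this line is constant on $I$. In other words,
\begin{equation}\label{line}
W(t)=\gamma(t)e^{-\frac i2\J v(t)},\qquad\gamma(t)\in\C\setminus\{0\},\quad t\in I.
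\end{equation}
Hence $I\subset I(\phi)$ and $v=u$ on $I$. This proves (i).

\smallskip
\noindent{\bf Part 4: global behavior.}
Since $k^2\equiv k$ modulo $2$, we have $W(t+\pi,x)=W(t,x+\pi)$. The set of times at which $W$ has a zero is thus closed and $\pi$-periodic. If it is empty, the first alternative in (ii) holds. Otherwise $|I(\phi)|\le\pi$, and $\min_x|W(t,x)|\to0$ at both endpoints. By \eqref{line} with $v=u$,
\[
e^{\|u(t)\|_{\FL^{-1,1}}}\ge\frac{\max_x|W(t,x)|}{\min_x|W(t,x)|}\ge\frac{\|W(0)\|_{L^2}}{\min_x|W(t,x)|}.
\]
This proves (ii). Claim (iii) follows from
\[
\|W(t)-1\|_A=\|W(0)-1\|_A\le e^{\frac12\|\phi\|_{\FL^{-1,1}}}-1<1.
\]
Finally, (iv) follows from \eqref{line}, because each $|W_k(t)|$ is constant.\qed

\section{The threshold for global existence}\label{SEC:mass}

We first recall the Talbot effect. For a positive integer $M$, the sequence $e^{-2\pi ik^2/M}$ has period $M$. Discrete Fourier inversion gives, for $V\in A$,
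\begin{equation}\label{Talbot}
S\big(\tfrac{2\pi}M\big)V(x)=\sum_{j=0}^{M-1}c_jV\big(x+\tfrac{2\pi j}M\big),\qquad
c_j=\frac1M\sum_{k=0}^{M-1}e^{-2\pi i(k^2+jk)/M}.
\end{equation}
For odd $M$, the Gauss sum satisfies $|c_0|=M^{-1/2}$. For $M=4$, the formula reads
\begin{equation}\label{Talbot4}
S\big(\tfrac\pi2\big)V(x)=\tfrac{1-i}2V(x)+\tfrac{1+i}2V(x+\pi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM:mass}]
Let $W=W^\phi$. By \eqref{line},
\[
\M(u(t))=4\|\dx W(t)\|_{L^2}^2\big/\|W(t)\|_{L^2}^2,
\]
which is independent of $t$. Suppose that $\M(\phi)=\theta^2$ with $0\le\theta\le1$. Then
\[
\sum_{k\ne0}\big(k^2-\tfrac14\big)|W_k|^2\le\sum_{k\ne0}\big(k^2-\tfrac{\theta^2}4\big)|W_k|^2=\tfrac{\theta^2}4|W_0|^2.
\]
In particular, $W_0\ne0$. By telescoping, $\sum_{k\ne0}(k^2-\frac14)^{-1}=4$. The Cauchy-Schwarz inequality now yields
\begin{equation}\label{CS}
|W(t,x)-W_0|\le\sum_{k\ne0}|W_k|\le\theta|W_0|.
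\end{equation}

Assume that $u$ is not global. Then $W(t_0,x_0)=0$ for $t_0=\inf I(\phi)$ and some $x_0$. So $\theta=1$, and equality holds throughout \eqref{CS}. This forces $W_k(t_0)e^{ikx_0}=-W_0/(4k^2-1)$ for all $k\ne0$. Thus $W(t+t_0,x+x_0)$ is a constant multiple of
\[
W^*(t,x)=\frac2\pi\bigg(1-\sum_{k\ne0}\frac{e^{i(kx-k^2t)}}{4k^2-1}\bigg)=S(t)\big|\sin\tfrac x2\big|.
\]
This function vanishes exactly where $e^{i(kx-k^2t)}=1$ for all $k$. Hence $W^*(t)$ has a zero if and only if $t\in\pi\Z$. By \eqref{Talbot4},
\[
W^*\big(\tfrac\pi2,x\big)=\tfrac{1+i}2e^{-i|x|/2},\qquad|x|\le\pi.
\]
For $\phi_*=\sgn(\sin x)$, we have $\J\phi_*=|x|-\frac\pi2$ on $[-\pi,\pi]$. So $W^{\phi_*}(t)$ is a constant multiple of $W^*(t+\frac\pi2)$. We conclude that $I(\phi_*)=(-\frac\pi2,\frac\pi2)$ and that $u(t,x)=u_*(t-t_0-\frac\pi2,x-x_0)$. The optimality claims follow from $\M(\phi_*)=\|\phi_*\|_{L^2}=\|\phi_*\|_{L^\infty}=1$.
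\end{proof}

The condition in Theorem \ref{THM:WP}\,(iii) is also optimal, up to an absolute constant, for every prescribed profile of Fourier coefficients.

\begin{proposition}\label{PROP:profile}
Let $a_k\ge0$ satisfy $\sum_{k\ne0}a_k/|k|>8$. Then there is a mean-zero trigonometric polynomial $\phi$ with $|\phi_k|\le a_k$ for all $k\neq0$ whose solution blows up.
\end{proposition}

\begin{proof}
Choose finitely supported $\beta_k\ge0$, $k\ne0$, with $\sum\beta_k=1$ and $8|k|\beta_k\le a_k$. The function $\kappa(t)=\sum_{j,k}\beta_j\beta_k(e^{-2ijkt}-1)$ has average $-1$ on $[0,\pi]$. Fix $t$ with $|\kappa(t)|\ge1$, and put
\[
f=\sum_k\beta_ke^{ik^2t}e^{ikx},\qquad E(z)=\big(S(t)e^{zf}\big)(0).
\]
Then $E$ is entire, $|E(z)|\le e^{|z|}$, and $\log E(z)=z+\frac12\kappa(t)z^2+O(z^3)$ near $0$. If $E$ has no zero in $|z|<R$, then $\Re\log E\le R$ there. Carath\'eodory's coefficient bound gives $\frac12|\kappa(t)|\le2R/R^2$, so $R\le4$. Thus $E(z)=0$ for some $|z|\le4$, and we take $\phi=2iz\dx f$.
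\end{proof}

\begin{remark}\label{REM:const}
Let $\delta(X)$ be the infimum of $\|\phi\|_X$ over all complex-valued mean-zero data that lead to blowup. Then
\[
2\log2\le\delta(\FL^{-1,1})\le\tfrac\pi2,\qquad 0.76<\delta(L^2)<0.98.
\]
The lower bounds follow from Theorem \ref{THM:WP}\,(iii) and $\|\phi\|_{\FL^{-1,1}}\le\frac\pi{\sqrt3}\|\phi\|_{L^2}$. For the first upper bound, \eqref{Talbot4} gives $W^\phi(\frac\pi2,\pi)=0$ when $\phi=\frac\pi2\sin x$. For the second, take $\phi=2i\dx f$ with
\[
f(x)=\big(\log2-\tfrac{i\pi}3\big)\max\big(1-\tfrac{3|x|}{2\pi},0\big),\qquad|x|\le\pi.
\]
When $M=3$, we have $c_0=-i/\sqrt3$ and $c_1=c_2=e^{i\pi/6}/\sqrt3$ in \eqref{Talbot}. Hence $W^\phi(\frac{2\pi}3,0)=0$, while $\|\phi\|_{L^2}^2=\frac23+6\pi^{-2}\log^22<0.96$. In particular, the weight in $\M$ cannot be dropped in Theorem \ref{THM:mass}.
\end{remark}

\section{Unconditional uniqueness}\label{SEC:UU}

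\subsection{Square-integrable solutions}
The next lemma allows any mean, for use in the appendix.

\begin{lemma}\label{LEM:L2}
Let $v\in C(I;\FL^{-1,1})\cap L^2_{\rm loc}(I\times\T)$ be a solution with mean $\mu\in\C$, where $0\in I$. Set
\[
g=-\tfrac i2\J(v-\mu),\qquad G=g+i\int_0^t\mathbf P_0\big[(\dx g)^2\big]dt'.
\]
Then $(\LL-\mu\dx)e^G=0$ in the sense of distributions.
\end{lemma}

\begin{proof}
The function $G$ is continuous, $\dx G\in L^2_{\rm loc}$, and $(\LL-\mu\dx)G=i(\dx G)^2$. Let $K_N$ be the Fej\'er kernel in $x$. Then $G^N=K_N*G$ is a trigonometric polynomial whose coefficients are locally absolutely continuous in $t$. The ordinary chain rule gives
\[
(\LL-\mu\dx)e^{G^N}=ie^{G^N}\big(K_N*(\dx G)^2-(K_N*\dx G)^2\big).
\]
As $N\to\infty$, $e^{G^N}\to e^G$ locally uniformly, and the expression in parentheses tends to $0$ in $L^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:UU}\,\textup{(i)}]
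Lemma \ref{LEM:L2} with $\mu=0$ gives $e^G=W^\phi$. Hence $I\subset I(\phi)$ and $v=u$ on $I$. Moreover, $\dx W^\phi=-\frac i2vW^\phi\in L^2_{\rm loc}(I\times\T)$. Since $|W^\phi_k(t)|$ is constant, we get $W^\phi(0)\in H^1$. Thus $\phi\in L^2$.
\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{THM:UU}\,\textup{(ii)}]
As \eqref{U} fails, there are trigonometric polynomials $Q$ with only positive frequencies such that $\|Q\|_{L^2}=1$ and $\|Q\|_{\FL^{s,p}}$ is arbitrarily small. For $s<0$, a single mode suffices. For $p>2$ and $s\le\frac12-\frac1p$, this follows from the sharpness of H\"older's inequality and $\sum_{k\ge1}k^{-2sp/(p-2)}=\infty$.

Let $\mathcal T$ be the set of finite sums $\sum_{k\ne0}a_k(t)e^{ikx}$ with $a_k\in C_c^\infty((0,1))$. For $v\in\mathcal T$, define the error $R[v]\in\mathcal T$ by
\[
\LL v-\tfrac12\dx(v^2)=\tfrac12\dx R[v].
\]
Fix $\delta>0$, and start from a non-zero $v^{(0)}=a(t)e^{ix}\in\mathcal T$ with $|a|\le\delta$. Given $v^{(n)}$, write $R=R[v^{(n)}]$. Choose an integer $D_n>D_{n-1}$, with $D_{-1}=0$, such that all frequencies of $v^{(n)}$ and $R$ lie in $[-D_n,D_n]$. Let $\chi\in C_c^\infty((0,1))$ equal $1$ on the temporal support of $R$. Set
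\[
P(x)=Q(4D_nx),\qquad w=\chi P+\tfrac12R\overline P,\qquad v^{(n+1)}=v^{(n)}+w.
\]
We have $\sup_t\|w\|_{\FL^{s,p}}\le C\|Q\|_{\FL^{s,p}}$ with $C$ independent of $Q$. We choose $Q$ so that this is at most $2^{-n}\delta$.

The frequencies of $w$ and of
\[
w^2-R=\chi^2P^2+R(|P|^2-1)+\tfrac14R^2\overline P^{\,2}
\]
satisfy $|k|\ge3D_n$, and those of $v^{(n)}w$ satisfy $|k|\ge2D_n$. Since
\[
\tfrac12\dx R[v^{(n+1)}]=\LL w-\dx(v^{(n)}w)-\tfrac12\dx(w^2-R),
\]
we obtain
\begin{equation}\label{err}
R[v^{(n+1)}]_k=0\qquad\text{for }|k|<2D_n.
\end{equation}

The sequence $v^{(n)}$ converges uniformly to some $v\in C(\R;\FL_0^{s,p})$ of norm at most $3\delta$. The limit vanishes for $t\notin(0,1)$, and $v_1=a\ne0$. It remains to verify \eqref{weak}.

Fix $k$, and choose $n$ with $|k|\le D_n$. Let $l>n$, let $k_1$ be a frequency of $v^{(l+1)}-v^{(l)}$, and let $k_2$ be a frequency of $v^{(l+1)}$. By construction, either $|k_1+k_2|\ge2D_l$, or $k_1+k_2$ is a frequency of $R[v^{(l)}]$. In the latter case, $|k_1+k_2|\ge2D_{l-1}$ by \eqref{err}. In both cases, $k_1+k_2\ne k$. The increments have disjoint spectra, so the series in \eqref{weak} for $v$ is the same finite sum as for $v^{(n+1)}$. Also $v_k=v_k^{(n+1)}$. Hence \eqref{weak} follows from \eqref{err}.
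\end{proof}

\section{Proof of Theorem \ref{THM:ill}}\label{SEC:ill}

By density, we may assume that $\phi^0=2i\dx f^0$ for a trigonometric polynomial $f^0$. We construct data $\phi=2i\dx f$ with $f$ smooth. Then $S(t)e^f$ is a constant multiple of $W^\phi$, and
\[
\|\phi-\phi^0\|_{\FL^{s,p}}\le2\|f-f^0\|_{\FL^{\s,p}}.
\]
Since \eqref{W} fails, the sequence $k^{-\s}$ is not in $\ell^{p'}$ along any infinite arithmetic progression of positive integers. By duality, we have the following fact.
\begin{itemize}
\item[$(*)$] Every such progression contains the spectrum of a trigonometric polynomial $\psi$ with $\psi(0)=1$ and arbitrarily small $\FL^{\s,p}$-norm.
\end{itemize}

\subsection{Blowup in short time}
Let $V=e^{f^0}$ and $x_j=2\pi j/M$, with $M$ odd. As $M\to\infty$, we have $S(\frac{2\pi}M)V(0)\to V(0)\ne0$ and $|c_0|=M^{-1/2}\to0$. By \eqref{Talbot}, we can fix $M>2\pi/\eps$ such that $\sum_{j\ne0}c_jV(x_j)\ne0$. Choose $z\in\C$ with
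\[
c_0V(0)e^z+\sum_{j\ne0}c_jV(x_j)=0.
\]
Apply $(*)$ to each residue class modulo $M$, and let $\psi$ be the average of the $M$ resulting polynomials. Then
\[
\psi(x_j)=\frac1M\sum_{r=0}^{M-1}e^{irx_j},
\]
which equals $1$ for $j=0$ and $0$ for $0<j<M$. For $f=f^0+z\psi$, \eqref{Talbot} gives $S(\frac{2\pi}M)e^f(0)=0$. Since $\|\psi\|_{\FL^{\s,p}}$ can be taken arbitrarily small with $M$ and $z$ fixed, this proves (i).

\subsection{Norm inflation for \texorpdfstring{$s>-1$}{s>-1}}
Here $\s>0$. If $a^N\to a$ in $C^\infty(\T)$ and $\theta_N\in\R$, then
\begin{equation}\label{packet}
\big\|\log\big(1+N^{-\s}a^Ne^{i(Nx+\theta_N)}\big)\big\|_{\FL^{\s,p}}\longrightarrow\|a\|_{\FL^{0,p}},
\end{equation}
and the logarithm tends to $0$ in $A$. Indeed, the norm of the linear term has this limit by dominated convergence, and the sum of the other terms tends to $0$ by \eqref{prod}.

Fix $0<\delta<\eps/5$ and a large $K$. By $(*)$, there is a mean-zero trigonometric polynomial $\psi$ with $\psi(0)=K$ and $\|\psi\|_{\FL^{\s,p}}\le\delta$. Choose $y\in(0,2\pi)$ with $\Re\psi(y)\le0$, and set
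\[
F=f^0+\psi,\qquad Q(x)=e^{F(x)-F(x+y)}.
\]
Then $|Q(0)|\ge e^{K-2\|f^0\|_{L^\infty}}$.

The Dirichlet kernels $D^M=\sum_{|k|\le M}e^{ikx}$ satisfy $\|(e^{ijx}-1)D^M\|_{\FL^{0,p}}\le2|j|$. So $(Q-Q(0))D^M$ stays bounded in $\FL^{0,p}$ as $M\to\infty$, while $\|D^M\|_{\FL^{0,p}}\to\infty$. Hence a multiple $b$ of some $D^M$ satisfies
\[
\|b\|_{\FL^{0,p}}=\delta,\qquad\|Qb\|_{\FL^{0,p}}\ge\tfrac\delta2|Q(0)|.
\]

Let $f=F+\log(1+N^{-\s}be^{iNx})$. By \eqref{packet}, $\|\phi-\phi^0\|_{\FL^{s,p}}<\eps$ for large $N$. With $V=S(t)e^F$ and $B=S(t)(be^F)$, we have
\[
S(t)e^f(x)=V(t,x)+N^{-\s}e^{i(Nx-N^2t)}B(t,x-2Nt).
\]
For large $N$, this function has no zero for $0\le t\le t_N:=y/2N$. Moreover,
\[
B(t_N,\cdot-y)/V(t_N)\longrightarrow(Qb)(\cdot-y)\qquad\text{in }C^\infty(\T).
\]
Applying \eqref{packet} again, we find
\[
\liminf_{N\to\infty}\|u(t_N)\|_{\FL^{s,p}}\ge\delta e^{K-2\|f^0\|_{L^\infty}}-2\|f^0\|_{\FL^{\s,p}}-2\delta.
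\]
Taking $K$ and then $N$ large proves (ii) in this case.

\subsection{Norm inflation for \texorpdfstring{$s\le-1$}{s<=-1}}
Now either $\s<0$, or $\s=0$ and $p>1$. For $|q|<1$ and $y\in\R$, Jacobi's triple product identity states that
\[
\Theta(q,y):=\sum_{k\in\Z}q^{k^2}e^{iky}=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1}e^{iy})(1+q^{2n-1}e^{-iy}).
\]
Thus $\Theta(qe^{-it},y)$ is a free wave without zeros. Expanding the logarithms, we get $\Theta(q,y)=e^{\Lambda(q)+H(q,y)}$, where
\begin{gather*}
\Lambda(q)=-\sum_{k\ge1}\frac{q^{2k}}{k(1-q^{2k})},\\
H(q,y)=2\sum_{k\ge1}h_k(q)\cos ky,\qquad h_k(q)=\frac{(-1)^{k-1}q^k}{k(1-q^{2k})}.
\end{gather*}
As $|q|\to1$, these functions are much larger for $q>0$ than along a Diophantine direction. We start in such a direction and let the flow rotate $q$ to the positive axis.

\smallskip
\noindent{\bf Part 1: the initial data.}
Let $\zeta=e^{i\pi\sqrt2}$ and $d_k=\operatorname{dist}(k\sqrt2,\Z)$, so that $d_k\ge1/(4k)$. For $K\le k<2K$, the points $k\sqrt2$ are $1/(4K)$-separated modulo $1$, and $d_k\ge1/(8K)$. Hence $\sum_{K\le k<2K}d_k^{-1}\les K\log(2K)$. For small $\delta>0$ and $r=e^{-\delta}$, summation over dyadic $K$ gives
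\begin{equation}\label{dioph}
\sum_{k\ge1}\frac{r^k}{kd_k}\les\log^2\tfrac1\delta.
\end{equation}
For $0\le a<1$, we have $|1-(a\zeta)^{2k}|\gtrsim1-a^k+d_k$. Also $|h_k'(q)|\le2|q|^{k-1}|1-q^{2k}|^{-2}$. Therefore,
\begin{equation}\label{var}
\int_0^r|h_k'(a\zeta)|\,da\les\frac1k\int_0^{r^k}\frac{d\xi}{(1-\xi+d_k)^2}\le\frac{r^k}{kd_k},
\end{equation}
and, by \eqref{dioph},
\begin{equation}\label{Lam}
\sup_{0\le a\le r}|\Lambda(a\zeta)|\les\log^2\tfrac1\delta.
\end{equation}

Put $\ell=\sqrt\delta$. Let $\rho$ be a smooth even function on $[-\pi,\pi]$ that is non-increasing on $[0,\pi]$, equals $r$ for $|x|\le\ell$, and vanishes for $|x|\ge2\ell$. For a large integer $N$, set
\[
f(x)=f^0(x)+H(\rho(x)\zeta,Nx).
\]
For fixed $\delta$, we have $\sum_k\|h_k(\rho\zeta)\|_A<\infty$. If $\s<0$, dominated convergence gives $\|f-f^0\|_{\FL^{\s,p}}\to0$ as $N\to\infty$.

Suppose instead that $\s=0$ and $p>1$. A function $g$ supported in $[-2\ell,2\ell]$ satisfies $|g_n|\les\|g'\|_{L^1}\min(\ell,|n|^{-1})$, and so $\|g\|_{\FL^{0,p}}\les\ell^{1/p'}\|g'\|_{L^1}$. We apply this to each $h_k(\rho\zeta)$. By \eqref{dioph} and \eqref{var},
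\[
\|f-f^0\|_{\FL^{0,p}}\les\delta^{1/(2p')}\log^2\tfrac1\delta,
\]
uniformly in $N$. In both cases, $\|\phi-\phi^0\|_{\FL^{s,p}}<\eps$ if $\delta$ is small and $N$ is large depending on $\delta$.

\smallskip
\noindent{\bf Part 2: the evolution.}
We can write
\[
e^f=\sum_{k\in\Z}b^{(k)}e^{ikNx},\qquad b^{(k)}=e^{f^0-\Lambda(\rho\zeta)}(\rho\zeta)^{k^2}.
\]
Since $\rho\le r<1$, we have $\sum_k\langle k\rangle\|b^{(k)}\|_{\FL^{2,1}}<\infty$. For smooth $b$ and $t\ge0$,
\begin{gather*}
S(t)(be^{ikNx})=e^{i(kNx-k^2N^2t)}(S(t)b)(x-2kNt),\\
|(S(t)b)(x-2kNt)-b(x)|\le t(1+2|k|N)\|b\|_{\FL^{2,1}}.
\end{gather*}
Let $t_N=\pi\sqrt2/N^2$. It follows that, uniformly on $[0,t_N]\times\T$,
\[
S(t)e^f=e^{f^0-\Lambda(\rho\zeta)}\,\Theta\big(\rho\zeta e^{-iN^2t},Nx\big)+O_\delta(N^{-1}).
\]
The modulus of the main term has a positive lower bound independent of $N$. Hence, for large $N$, the solution is smooth on $[0,t_N]$. Up to an additive constant,
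\[
\log\big(S(t_N)e^f\big)=f^0-\Lambda(\rho\zeta)+\Lambda(\rho)+H(\rho,Nx)+O_\delta(N^{-1}).
\]

We now take the first Fourier coefficient. The contribution of $H(\rho,Nx)$ tends to $0$ as $N\to\infty$, by the Riemann-Lebesgue lemma. The function $-\Lambda(\rho)$ is non-negative and supported where $\cos x\ge\frac12$. On $[-\ell,\ell]$, it is at least $r^2/(1-r^2)\gtrsim\delta^{-1}$. Together with \eqref{Lam}, this gives
\[
\liminf_{N\to\infty}|u_1(t_N)|\ge c\,\delta^{-1/2}-C\log^2\tfrac1\delta-2\|f^0\|_{L^\infty}
\]
with absolute constants $c,C>0$. Choosing $\delta$ small and then $N$ large completes the proof of Theorem \ref{THM:ill}.\qed

\appendix

\section{Initial data with non-real mean}\label{SEC:mean}

For equation \eqref{dNLS}, the non-existence result of \cite{KO1} can be sharpened to an exact criterion, valid in $L^2$. By the symmetry $u\mapsto-u(t,-x)$, it suffices to consider means in the upper half-plane.

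\begin{proposition}
Let $\phi\in L^2(\T)$ have mean $\mu$ with $\Im\mu>0$. Then \eqref{dNLS} has a solution in $C([0,T];L^2)$ for some $T>0$ if and only if $\phi_k$ decays exponentially as $k\to-\infty$. Such a solution is unique.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the set of $f\in A$ whose coefficients decay exponentially as $k\to-\infty$. By Laurent expansion in $z=e^{ix}$, a function $f\in A$ lies in $\mathcal E$ exactly when it has a continuous extension to some annulus $r\le|z|\le1$, $r<1$, that is holomorphic in the interior. It follows that, for $f\in A$, we have $f\in\mathcal E$ if and only if $e^f\in\mathcal E$. Indeed, on a thin enough annulus, an extension of $e^f$ has no zeros and has winding number zero, so it has a logarithm extending $f$.

Put $f=-\frac i2\J(\phi-\mu)$. If a solution exists, Lemma \ref{LEM:L2} shows that it equals $\mu+2i\dx W/W$, where $W\in C([0,T];H^1)$ is given by
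\begin{equation}\label{Wmu}
W_k(t)=e^{(-ik^2+i\mu k)t}(e^f)_k.
\end{equation}
This proves uniqueness. It also gives $|(e^f)_k|\les e^{kT\Im\mu}$. Hence $e^f\in\mathcal E$, and so $f\in\mathcal E$.

Conversely, let $f\in\mathcal E$. For small $T$, \eqref{Wmu} defines a function $W\in C([0,T];H^1)$ without zeros. Its Fourier truncations $W^N$ converge to $W$ in this space. For large $N$, the functions $\mu+2i\dx W^N/W^N$ are smooth solutions, and they converge in $C([0,T];L^2)$ to a solution with data $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Akase} K.~Akase, \emph{Well-posedness for a nonlinear Schr\"odinger equation with quadratic derivative nonlinearities for bounded primitive initial data}, arXiv:2312.16234.

\bibitem{BT} I.~Bejenaru, T.~Tao, \emph{Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. 233 (2006), 228--259.

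\bibitem{BK} M.~V.~Berry, S.~Klein, \emph{Integer, fractional and fractal Talbot effects}, J. Modern Opt. 43 (1996), 2139--2164.

\bibitem{Chihara} H.~Chihara, \emph{The initial value problem for Schr\"odinger equations on the torus}, Int. Math. Res. Not. (2002), 789--820.

\bibitem{Christ1} M.~Christ, \emph{Illposedness of a Schr\"odinger equation with derivative nonlinearity}, preprint, 2003.

\bibitem{Christ2} M.~Christ, \emph{Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation}, arXiv:math/0503366.

\bibitem{CGKO} J.~Chung, Z.~Guo, S.~Kwon, T.~Oh, \emph{Normal form approach to global well-posedness of the quadratic derivative nonlinear Schr\"odinger equation on the circle}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 34 (2017), 1273--1297; arXiv:1509.08139.

\bibitem{Cole} J.~D.~Cole, \emph{On a quasi-linear parabolic equation occurring in aerodynamics}, Quart. Appl. Math. 9 (1951), 225--236.

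\bibitem{GMPR} N.~Gismondi, K.~Ma, M.~Pathak, A.~F.~Radu, \emph{Non-unique solutions to the periodic gKdV equation}, arXiv:2606.06916.

\bibitem{Hopf} E.~Hopf, \emph{The partial differential equation $u_t+uu_x=\mu u_{xx}$}, Comm. Pure Appl. Math. 3 (1950), 201--230.

\bibitem{KO1} T.~Kondo, M.~Okamoto, \emph{Well- and ill-posedness of the Cauchy problem for semi-linear Schr\"odinger equations on the torus}, arXiv:2501.04205.

\bibitem{KO2} T.~Kondo, M.~Okamoto, \emph{Norm inflation for quadratic derivative fractional nonlinear Schr\"odinger equations}, arXiv:2601.20294.

\bibitem{Merle} F.~Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. 69 (1993), 427--454.

\bibitem{Mizohata} S.~Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.

\bibitem{NW} K.~Nakanishi, B.~Wang, \emph{Global wellposedness of general nonlinear evolution equations for distributions on the Fourier half space}, J. Funct. Anal. (2025).

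\bibitem{Oh} T.~Oh, \emph{A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces}, Funkcial. Ekvac. 60 (2017), 259--277.

\bibitem{PS} P.~Pol\'a\v cik, V.~\v Sver\'ak, \emph{Zeros of complex caloric functions and singularities of complex viscous Burgers equation}, arXiv:math/0612506.

\bibitem{Weinstein} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}

\end{document}
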